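\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[equation]{Examples}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\te}{\mathfrak t}
\newcommand{\ut}{\mathfrak u}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\OT}{\overline\Theta}
\newcommand{\OW}{W_{\bar0}}
\newcommand{\Spin}{\mathit{Spin}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\noindent{\Large\bf `Spin' of a symmetric pair from Weyl's character formula}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Introduction}

Let $\Theta$ be an involution of a semisimple Lie algebra $\g$ and
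$\g=\g_0\oplus\g_1$ its eigenspace decomposition. The ground field $\Bbbk$ is
algebraically closed of characteristic zero. Since $\g_0$ preserves the Killing
form on $\g_1$, it acts on the spinors of $\mathfrak{so}(\g_1)$. The resulting
module is a multiple of a smaller one, $\Spin_0(\g_1)$, whose tensor square is
$\wedge^\bullet\g_1$ up to a power of $2$. The main theorem of Panyushev's paper
\cite[Theorems 5.2 and 6.5]{pan} is the decomposition
\[
\Spin_0(\g_1)=\bigoplus_{w\in W'}\V_{w^{-1}\rho-\rho_0}.
\]
Here $W'$ consists of the shortest representatives of the cosets in $\OW/W_0$,
where $W_0$ is the Weyl group of $\g_0$ and $\OW$ is that of the fixed algebra
of the diagram automorphism $\OT$ attached to $\Theta$. For inner $\Theta$, the
group $\OW$ is the Weyl group of $\g$. The purpose of this note is to prove the
theorem, for all involutions at once, by two applications of Weyl's character
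formula.

In \cite{pan}, inner and outer involutions are treated separately, and each
class receives two proofs. The first rests on the dimension of the cohomology of
the symmetric space, the second on a denominator identity. For outer involutions
both use the classification, together with separate computations for little
adjoint modules and for $(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$. The
decomposition is also known in the theory of Dirac operators, where the inner
case goes back to Parthasarathy \cite{par}. The simplest uniform proof that I
know is the one in \cite[9.3.2]{wal} and \cite[\S2.3]{hp}; the latter is still
the reference in recent work such as \cite{cgkp}. That proof exhibits the
required highest weight vectors, shows by a calculation in the Clifford algebra
that the Casimir element of $\g_0$ acts as a scalar, and then excludes further
highest weights by comparing lengths of weights of the $\g$-module of highest
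weight $\rho$.

None of these steps occurs below. Let $D_\Theta$ be the character of
$\Spin_0(\g_1)$ multiplied by the Weyl denominator of $\g_0$. The multiplicities
we want are coefficients of $D_\Theta$. They are non-negative, so it is enough to
know the coefficients \emph{up to sign}. Grouping the roots of $\g$ into
$\Theta$-orbits shows two things. Passing from $\Theta$ to $\OT$ changes only the
signs of the coefficients, and all exponents are integral weights of $\g$. For
$\OT$, integrality leaves $\rho$ as the only strictly dominant exponent, and the
theorem follows. This argument occupies section~2. Section~1 fixes the setting,
and section~3 recovers the root identity and the Casimir eigenvalue of
\cite{pan}. The classification results in sections 1 and 3 of \cite{pan} are a
separate matter and are not reproved.

Several ingredients have earlier sources. For inner $\Theta$ the argument reduces
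to the known derivation from Weyl's denominator formula (see \cite{par},
\cite{gkrs}, \cite[\S5]{pan}), and the change of signs in Lemma~\ref{signs}
extends the specialization in \cite[Theorem 5.4]{pan}. Lemma~\ref{diagram} is the
twisted denominator formula, a special case of Jantzen's twining formula
\cite{jan} (see also \cite{fss}). We prove it directly, ending with the textbook
argument for the untwisted formula. The factorization of $\Theta$ into a diagram
and an inner automorphism is used for the affine analogue of our problem in
\cite{ckmp}, where three cases are distinguished. Spin modules are related to
twisted characters in \cite{bpt}. What this note contributes is the short route
through these ideas. In particular, $D_{\OT}$ is $\OW$-skew by its very
definition, so no folded or dual root system has to be constructed, and type
$\mathbf A_{2n}$ needs no special treatment.

\medskip\noindent{\bf Main notation.}
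$\g=\ut^-\oplus\te\oplus\ut^+$ is a triangular decomposition, $\Delta^+$ the set
of positive roots, $\rho$ their half-sum, and $\g^\alpha$ a root space. The simple
roots are $\alpha_i$, with Chevalley generators $e_i,f_i$, and $\cQ$ is the root
lattice. The Killing form identifies $\te$ with $\te^*$ and gives a scalar product
$(\ ,\ )$, positive definite on $\mathbb Q\cQ$; we put
$\alpha^\vee=2\alpha/(\alpha,\alpha)$. The sign character of a Weyl group is
$\varepsilon$. The \emph{exponents} of a finite sum $\sum b_\xi e^\xi$ are the
$\xi$ with $b_\xi\ne0$. Modules are finite-dimensional sums of weight spaces, and
weights are listed with multiplicity.

\section{Preliminaries on `Spin' and on involutions}

Let $\h$ be a reductive Lie algebra and $\V$ an orthogonal $\h$-module. Write its
nonzero weights as $\pm\mu_1,\dots,\pm\mu_N$, and let $m$ be the multiplicity of
the zero weight. The spinor module of $\mathfrak{so}(\V)$, regarded as an
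$\h$-module, is denoted by $\Spin(\V)$. Its character is $2^{[m/2]}$ times
\begin{equation}\label{spin}
\ch\Spin_0(\V):=\prod_{j=1}^N(e^{\mu_j/2}+e^{-\mu_j/2}).
\end{equation}
This formula does define a module $\Spin_0(\V)$. Indeed, the product is invariant
under the Weyl group, hence is an integral combination of irreducible characters.
The coefficients are non-negative because a positive multiple of it is a
character.

We use Weyl's character formula in the following form. If the simple $\h$-module
of highest weight $\lambda$ occurs $n_\lambda$ times in $M$, then
\begin{equation}\label{weyl}
\ch M\cdot\prod_{\beta\in\Delta_\h^+}(e^{\beta/2}-e^{-\beta/2})
=\sum_\lambda n_\lambda\sum_{w\in W_\h}\varepsilon(w)e^{w(\lambda+\rho_\h)}.
\end{equation}
Thus the strictly dominant exponents of the left side are the $\lambda+\rho_\h$
with $n_\lambda\neq0$, and their coefficients are the $n_\lambda$.

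\medskip\noindent{\bf Involutions.}
Let $\Theta$ be an automorphism of $\g$ with $\Theta^2=\mathrm{id}$; the identity
is allowed. Two standard facts enter the statement of the theorem: $\g_0$ is
reductive \cite[Lemma 8.1]{kac}, and the triangular decomposition can be chosen
with $\Theta\te=\te$ and $\Theta\ut^\pm=\ut^\pm$ \cite[Theorem 7.5]{st}. Fix such a
choice and put $\te_0=\te\cap\g_0$. We identify $\te_0^*$ with $(\te^*)^\Theta$, so
that the restriction of $\gamma\in\te^*$ to $\te_0$ is
$\bar\gamma=(\gamma+\Theta\gamma)/2$.

Since $\Theta\rho=\rho$, the space $\te_0$ contains the regular element $\rho$.
Its centralizer in $\g$ is therefore $\te$, and it is a Cartan subalgebra of
$\g_0$. For $k=0,1$, let $\Delta_k^+$ be the list of weights of $\te_0$ in
$\ut^+\cap\g_k$. These are the weights of $\g_k$ that are positive on $\rho$.
So $\Delta_0^+$ is a positive system for $\g_0$, and $\Delta_1^+$ can serve as
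$\mu_1,\dots,\mu_N$ for $\V=\g_1$, with $m=\rk\g-\rk\g_0$. We write $\rho_0$ for
the half-sum of $\Delta_0^+$, $W_0$ for the Weyl group of $\g_0$, and $\V_\lambda$
for the simple $\g_0$-module of highest weight $\lambda$.

\medskip\noindent{\bf The diagram automorphism.}
Define $\sigma$ by $\Theta\alpha_i=\alpha_{\sigma(i)}$, and let $\OT$ be the
automorphism of $\g$ with $\OT e_i=e_{\sigma(i)}$ and $\OT f_i=f_{\sigma(i)}$.
It satisfies $\OT^2=\mathrm{id}$, preserves $\ut^\pm$, and agrees with $\Theta$ on
$\te$. Everything above therefore applies to $\OT$, with the same $\te_0$. The
corresponding objects are denoted by $\g_{\bar0}$, $\g_{\bar1}$,
$\Delta_{\bar0}^+$ and $\OW$. The vector $e_i+e_{\sigma(i)}$ is nonzero, lies in
$\ut^+\cap\g_{\bar0}$, and has weight $\bar\alpha_i$. Hence
\begin{equation}\label{simple}
\bar\alpha_i\in\Delta_{\bar0}^+\quad\text{for all }i.
\end{equation}
As $\rho$ is strictly dominant for $\g_{\bar0}$, the weights $w^{-1}\rho$
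($w\in\OW$) are distinct. Set
\[
W'=\{w\in\OW\mid (w^{-1}\rho,\beta)>0\text{ for all }\beta\in\Delta_0^+\}.
\]
If $\Theta$ is inner, it is trivial on $\te$. Then $\OT=\mathrm{id}$, $\OW$ is the
Weyl group of $\g$, and $W'=\{w\mid w\Delta_0^+\subset\Delta^+\}$ is the set called
$W^0$ in \cite{pan}.

The next lemma matches our definition of $W'$ with the one in the Introduction
(cf.\ \cite[Proposition 4.1]{pan}). The proof in section~2 does not use it.

\begin{lemma}\label{cosets}
$W_0$ is a subgroup of $\OW$. Each coset $wW_0$ has exactly one element of minimal
length in $\OW$, and $W'$ is the set of these elements.
\end{lemma}

\begin{proof}
The nonzero weights of $\te_0$ in $\g$ are permuted by $\OW$, since $\g$ is a
$\g_{\bar0}$-module. Each of them is, up to sign, a sum of $\bar\alpha_i$'s. By
\eqref{simple}, none has a zero in the open dominant chamber of $\g_{\bar0}$, hence
none has a zero in any open chamber. So each is proportional to a root of
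$\g_{\bar0}$. Applied to the roots of $\g_0$, this shows that $W_0\subset\OW$ and
that every $w^{-1}\rho$ is regular for $\g_0$. Consequently $wW_0$ meets $W'$
exactly once.

If $w\notin W'$, then $(\rho,w\beta)<0$ for some $\beta\in\Delta_0^+$. Thus $w$
sends the positive root of $\g_{\bar0}$ proportional to $\beta$ to a negative root,
and $ws_\beta$ is shorter than $w$ \cite[5.7]{hum}. So an element of minimal length
in a coset must lie in $W'$.
\end{proof}

\section{$\Spin_0(\g_1)$ for an arbitrary involution}

Put
\[
D_\Theta=\ch\Spin_0(\g_1)\cdot\prod_{\beta\in\Delta_0^+}(e^{\beta/2}-e^{-\beta/2})
=e^\rho\prod_{\beta\in\Delta_0^+}(1-e^{-\beta})\prod_{\mu\in\Delta_1^+}(1+e^{-\mu}).
\]
The second equality holds because the weights of $\te_0$ in $\ut^+$ add up to
$2\bar\rho=2\rho$.

We collect the factors according to the orbits of $\Theta$ in $\Delta^+$. If
$\Theta\alpha=\alpha$, then $\Theta$ acts on $\g^\alpha$ by a sign
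$c_\alpha(\Theta)$, and $\g^\alpha$ contributes $1-c_\alpha(\Theta)e^{-\alpha}$.
If $\Theta\alpha\ne\alpha$ and $0\ne x\in\g^\alpha$, then
$\g^\alpha\oplus\g^{\Theta\alpha}$ has the basis $x+\Theta x\in\g_0$,
$x-\Theta x\in\g_1$. Both vectors have weight $\bar\alpha$, so the orbit
contributes $(1-e^{-\bar\alpha})(1+e^{-\bar\alpha})=1-e^{-\alpha-\Theta\alpha}$.
Therefore
\begin{equation}\label{orbits}
D_\Theta=e^\rho\prod_{\alpha=\Theta\alpha}\bigl(1-c_\alpha(\Theta)e^{-\alpha}\bigr)
\prod_{\{\alpha,\Theta\alpha\},\ \alpha\ne\Theta\alpha}
\bigl(1-e^{-\alpha-\Theta\alpha}\bigr).
\end{equation}
The same formula holds for $\OT$, which has the same orbits in $\Delta^+$.

\begin{lemma}\label{signs}
The coefficients of each $e^\xi$ in $D_\Theta$ and in $D_{\OT}$ agree up to sign.
\end{lemma}

\begin{proof}
Write $\Theta e_i=a_ie_{\sigma(i)}$, and let $\chi:\cQ\to\Bbbk^\times$ be the
homomorphism with $\chi(\alpha_i)=a_i$. From $\Theta^2=\mathrm{id}$ we get
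$a_ia_{\sigma(i)}=1$, so $\chi(\gamma+\Theta\gamma)=1$ for all $\gamma\in\cQ$. In
particular, $\chi$ takes the values $\pm1$ on the fixed lattice $\cQ^\Theta$.
For $\alpha\in\Delta^+$, the space $\g^\alpha$ is spanned by an iterated bracket of
the $e_i$, whence $\Theta=\chi(\alpha)\OT$ on $\g^\alpha$. Thus
$c_\alpha(\Theta)=\chi(\alpha)c_\alpha(\OT)$ whenever $\Theta\alpha=\alpha$.
By \eqref{orbits}, the automorphism $e^\gamma\mapsto\chi(\gamma)e^\gamma$ of the
ring $\Z[\cQ^\Theta]$ takes $e^{-\rho}D_{\OT}$ to $e^{-\rho}D_\Theta$.
\end{proof}

\begin{lemma}\label{diagram}
$D_{\OT}=\sum_{w\in\OW}\varepsilon(w)e^{w\rho}$.
\end{lemma}

\begin{proof}
Apply \eqref{weyl} to the $\g_{\bar0}$-module $\Spin_0(\g_{\bar1})$. Since $e^\rho$
has coefficient $1$ in $D_{\OT}$, it suffices to show that any exponent $\xi$ of
$D_{\OT}$ that is strictly dominant for $\g_{\bar0}$ equals $\rho$.

By \eqref{orbits}, $\xi=\rho-\gamma$, where $\gamma=\sum k_i\alpha_i$ is
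$\Theta$-fixed and the $k_i$ are non-negative integers. By \eqref{simple},
$(\xi,\alpha_i)=(\xi,\bar\alpha_i)>0$. So
$(\gamma,\alpha_i^\vee)=1-(\xi,\alpha_i^\vee)$ is an integer less than $1$, that
is, $(\gamma,\alpha_i)\le0$ for all $i$. Hence
$(\gamma,\gamma)=\sum k_i(\gamma,\alpha_i)\le0$ and $\gamma=0$.
\end{proof}

\begin{theorem}\label{main}
For every involution $\Theta$ of a semisimple Lie algebra $\g$, inner or outer,
\[
\Spin_0(\g_1)=\bigoplus_{w\in W'}\V_{\lambda_w},\qquad
\lambda_w=w^{-1}\rho-\rho_0,
\]
and the summands are pairwise non-isomorphic. The module $\Spin(\g_1)$ is the sum
of $2^{[(\rk\g-\rk\g_0)/2]}$ copies of $\Spin_0(\g_1)$.
\end{theorem}

\begin{proof}
By Lemmas \ref{signs} and \ref{diagram}, the exponents of $D_\Theta$ are exactly
the distinct weights $w^{-1}\rho$ ($w\in\OW$), each with coefficient $\pm1$. Those
that are strictly dominant for $\g_0$ correspond to $w\in W'$. By \eqref{weyl},
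applied now to $\g_0$, the highest weights of $\Spin_0(\g_1)$ are the $\lambda_w$
($w\in W'$), and their multiplicities are these coefficients. Being non-negative,
they equal $1$. The last assertion is the definition of $\Spin_0$.
\end{proof}

\begin{examples}
1. If $\Theta=\OT$, then $W'=\{1\}$ and $\Spin_0(\g_1)=\V_{\rho-\rho_0}$ is simple.
For $\g=\h\oplus\h$ with the summands interchanged, this is Kostant's description
of $\Spin_0(\h)$ \cite{kos}. The pairs $(\mathfrak{sl}_{2n},\mathfrak{sp}_{2n})$,
$(\mathfrak{so}_{2n+2},\mathfrak{so}_{2n+1})$ and $(\mathfrak e_6,\mathfrak f_4)$
give the little adjoint modules treated in \cite[\S2]{pan}. For
$(\mathfrak{sl}_{2n+1},\mathfrak{so}_{2n+1})$ we have $\rho=(2n,\dots,4,2)$ in the
usual coordinates on $\te_0^*$, so the highest weight is
$(n+\frac12,\dots,\frac52,\frac32)$.

2. Let $\g=\mathfrak{sl}_{2n}$ and $\g_0=\mathfrak{so}_{2n}$, $n\ge2$. Then
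$\g_{\bar0}=\mathfrak{sp}_{2n}$, and the exponents of $D_\Theta$ are the signed
permutations of $\rho=(2n-1,\dots,3,1)$. Only $(2n-1,\dots,3,\pm1)$ are strictly
dominant for $\g_0$. Subtracting $\rho_0=(n-1,\dots,1,0)$ gives the two highest
weights $(n,\dots,2,\pm1)$, as in \cite[\S6]{pan}.
\end{examples}

\section{The root identity, skew-invariants, and the Casimir element}

By Lemma~\ref{cosets}, each $v\in\OW$ is uniquely of the form $uw^{-1}$ with
$u\in W_0$ and $w\in W'$. Put $\tau(v)=\varepsilon(u)$; this is the ``cunning
parity'' of \cite{pan}. The first two statements below are the inputs of the two
proofs given there. Here they are consequences of the theorem.

\begin{corollary}\leavevmode
\begin{enumerate}
\item[\rm(i)] $\displaystyle\sum_{v\in\OW}\tau(v)e^{v\rho}=
\prod_{\beta\in\Delta_0^+}(e^{\beta/2}-e^{-\beta/2})
\prod_{\mu\in\Delta_1^+}(e^{\mu/2}+e^{-\mu/2})$.
\item[\rm(ii)] With $m=\rk\g-\rk\g_0$, one has
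$\wedge^\bullet\g_1\simeq
2^m\cdot\bigl(\bigoplus_{w\in W'}\V_{\lambda_w}\bigr)^{\otimes2}$ and
$\dim(\wedge^\bullet\g_1)^{\g_0}=2^m\cdot\#(\OW/W_0)$.
\item[\rm(iii)] For $w\in W'$, the weight $\lambda_w$ is the half-sum of the weights
of $\g_1$ that are positive on $w^{-1}\rho$. Thus all highest weights of
$\Spin_0(\g_1)$ are extreme in the sense of {\rm\cite{pan}}.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Substitute Theorem~\ref{main} into \eqref{weyl}.

(ii) We have $\ch\wedge^\bullet\g_1=2^m\prod_{\mu\in\Delta_1^+}(1+e^\mu)(1+e^{-\mu})
=2^m(\ch\Spin_0(\g_1))^2$. The module $\Spin_0(\g_1)$ is self-dual by \eqref{spin}
and multiplicity free by the theorem. By Schur's lemma, the invariants in its
tensor square have dimension $\#W'$.

(iii) The weight $\rho$ is the half-sum of the weights of $\te_0$ in $\g$ that are
positive on $\rho$. Since $\OW$ permutes the weights of $\g$, the same holds with
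$w^{-1}\rho$ in place of $\rho$. For $w\in W'$, the weights coming from $\g_0$
contribute $\rho_0$.
\end{proof}

The scalar action of the Casimir element, on which the proof in \cite{wal,hp}
depends, also follows, by the argument of \cite[\S7]{pan}. Let $\Phi$ be any
non-degenerate invariant symmetric bilinear form on $\g$ preserved by $\Theta$,
and $(\ ,\ )_\Phi$ the induced form on $\te^*$.

\begin{corollary}
The Casimir element of $\g_0$ defined by $\Phi|_{\g_0}$ acts on $\Spin(\g_1)$ as
the scalar $(\rho,\rho)_\Phi-(\rho_0,\rho_0)_\Phi$.
\end{corollary}

\begin{proof}
Since $\te_0$ is $\Phi$-orthogonal to $\te\cap\g_1$, the form induced on $\te_0^*$
by $\Phi|_{\te_0}$ is the restriction of $(\ ,\ )_\Phi$. It is $\OW$-invariant,
because $\Phi|_{\g_{\bar0}}$ is an invariant form. The eigenvalue on
$\V_{\lambda_w}$ is therefore
\[
(\lambda_w+\rho_0,\lambda_w+\rho_0)_\Phi-(\rho_0,\rho_0)_\Phi
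=(\rho,\rho)_\Phi-(\rho_0,\rho_0)_\Phi .\qedhere
\]
\end{proof}

\end{document}
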